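# Flats tangent to spheres and Stewart–Gough platforms in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of complex solutions of two classical systems of distance equations in every dimension. The first asks for the $k$-dimensional affine subspaces of $n$-space tangent to $(k+1)(n-k)$ general spheres. Theorem 5.1 expresses their number by Pfaffians. It extends the count $3\cdot 2^{n-1}$ of Sottile and Theobald from lines to all $k$. The second asks for the poses of a rigid body in $n$-space held by $\binom{n+1}{2}$ general legs. Theorem 6.1 expresses their number by determinants. It continues the classical values $6$ and $40$ with $304, 4768, 90496,\dots$. Both counts come from a Khovanskii basis of minors for an algebra of highest weight vectors.

## 1. Introduction

Equations that prescribe Euclidean distances share solutions at infinity, so Bézout's theorem usually overcounts their roots. Two well-known examples live in three-space. Four general spheres have 12 common tangent lines [14], and a general Stewart–Gough platform has 40 poses [15, 17]. The goal of this article is to solve both counting problems in arbitrary dimension.

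The first problem asks for the number $T(n,k)$ of complex $k$-flats tangent to $D=(k+1)(n-k)$ general spheres in $\mathbb R^n$. The cases $k=0$ and $k=n-1$ are elementary. Sottile and Theobald [19] proved that $T(n,1)=3\cdot2^{n-1}$ for $n\ge3$. They later treated all $k$ with general quadrics in place of spheres, where the answer is $2^D$ times the Plücker degree of the Grassmannian [20]. For spheres this is only an upper bound, and we know of no exact count with $2\le k\le n-2$. Theorem 5.1 gives $T(n,k)$ for all $n$ and $k$. For instance,
$$T(n,2)=\frac{4(9n-22)}{n-2}\binom{2n-6}{n-3}\qquad(n\ge5).$$
Thus twelve general spheres in $\mathbb R^6$ have $640$ tangent planes, while the bound from [20] is $1\,892\,352$.

The second problem asks for the number $P(n)$ of complex poses of a rigid body joined to the ground by $\binom{n+1}2$ general legs. We know of no values beyond $P(2)=6$ and $P(3)=40$. Theorem 6.1 gives all of them. For odd $n$, the number $P(n)$ equals the degree of $SO(n+1)$, which was computed in [1]. For even $n$ it is strictly smaller.

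In both problems the answer is the degree of a variety of matrices, and we compute it from the Hilbert function. Obtaining degrees from Weyl's dimension formula goes back to Kazarnovskii [11] and Brion [2], and the interpretation as a volume to Okounkov [16]. The closest earlier computations are those for orthogonal groups [1], Stiefel manifolds [4] and Grassmannians of projection matrices [13]. Those varieties are homogeneous under a reductive group, whereas ours are homogeneous only under the Euclidean group. We therefore keep just the symmetry under rotations and reflections, and we control the resulting multiplicities with a Khovanskii basis [9, 10].

Our results count complex solutions. We do not determine how many of them can be real. The background we use on the orthogonal group can be found in [8, 21].

### Outline

Sections 2 and 3 contain the algebra. Section 2 constructs the Khovanskii basis and computes Hilbert functions, and Section 3 evaluates the integrals that give their leading terms. Section 4 derives the polynomial systems. We count tangent flats in Section 5 and poses in Section 6.

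### Notation

We equip $E=\mathbb C^n$, $n\ge2$, with the standard bilinear form $x\cdot y$ and write $x^2=x\cdot x$. The group $O(n)$ is complex. We put $\bar a=n+1-a$ and fix a basis $e_1,\dots,e_n$ with $e_a\cdot e_b=1$ for $b=\bar a$ and $e_a\cdot e_b=0$ otherwise.

The letters $\lambda,\kappa,\mu,\nu$ denote weakly decreasing nonnegative vectors, padded with zeros, and $|\lambda|=\sum\lambda_i$. We write $\lambda\prec\nu$ if $\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots$. Empty determinants and Pfaffians equal $1$.

## 2. Khovanskii bases of minors and root counting

Let $X\subset\mathbb C^L$ be a closed subvariety of pure dimension $D$. Let $H_X(N)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $N$. Then
$$\deg X=\lim_{N\to\infty} D!\,H_X(N)/N^D .$$
Our equations will not be general linear equations, so we need the following observation.

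**Lemma 2.1.** *Let $\phi_c$ be affine-linear functions on $\mathbb C^L$ that depend polynomially on a parameter vector $c$. Suppose that their linear parts span the dual space. For general $c_i$ and $\rho_i$, the system $\phi_{c_i}=\rho_i$, $1\le i\le D$, has exactly $\deg X$ solutions on $X$, all simple. For arbitrary $c_i$ and $\rho_i$, it has at most $\deg X$ isolated solutions.*

*Proof.* The projective closure $\overline X$ meets the hyperplane at infinity in dimension $D-1$. At any given point at infinity, the linear part of a general $\phi_c$ is nonzero. By induction on the number of equations, the linear parts of $D$ general $\phi_{c_i}$ have no common zero on $\overline X\setminus X$. Hence $(\phi_{c_1},\dots,\phi_{c_D})\colon X\to\mathbb C^D$ is a linear projection whose center misses $\overline X$. It is finite of degree $\deg X$, and its general fiber is reduced. The last claim is the refined Bézout theorem [7, §12.3]. $\square$

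We now consider matrices
$$M=\begin{pmatrix}A&p\\ q^T&w\end{pmatrix},\qquad A\in\operatorname{End}(E),\quad p,q\in E,\quad w\in\mathbb C .$$
In the *general case* we allow all such matrices and put $G=O(n)\times O(n)$. This group acts by
$$(A,p,q,w)\mapsto(g_1Ag_2^{-1},\ g_1p,\ g_2q,\ w).$$
In the *symmetric case* we require $A=A^T$ and $p=q$, and $G=O(n)$ acts with $g_1=g_2$.

We use the entries $A_{ab}=e_a\cdot Ae_b$, $p_a=e_a\cdot p$ and $q_a=e_a\cdot q$. The last row and column have index $0$. Let $\mathcal P$ be the polynomial ring in these entries. Its linear forms make up $(E\oplus\mathbb C)^{\otimes2}$ in the general case and $\operatorname{Sym}^2(E\oplus\mathbb C)$ in the symmetric case. So the action of $G$ on $\mathcal P$ extends to $GL(E)\times GL(E)$ and to $GL(E)$, respectively.

With $[i]=\{1,\dots,i\}$, consider the $i\times i$ minors
$$\Delta_i=\det M_{[i],[i]},\qquad \Gamma_i=\det M_{[i],[i-1]\cup0},\qquad \Gamma'_i=\det M_{[i-1]\cup0,[i]},\qquad \Theta_i=\det M_{[i-1]\cup0,[i-1]\cup0}.$$
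Here $i\le n$, except that $\Theta_{n+1}=\det M$ is included. In the symmetric case $\Gamma_i'=\Gamma_i$. All these minors are highest weight vectors for the flag spanned by $e_1,e_2,\dots$.

A product of minors is a *standard monomial* if it contains no factor $\Gamma_i\Gamma'_i$. We denote the exponents of $\Delta_i,\Theta_i,\Gamma_i,\Gamma_i'$ by $\alpha_i,\beta_i,\gamma_i,\gamma_i'$. In the general case, standard means $\gamma_i\gamma_i'=0$. In the symmetric case there is a single exponent $\gamma_i\in\{0,1\}$.

**Lemma 2.2.** *Fix $s\le n$. Consider a family of matrices with $(A_{ab})_{a,b\le s}=\operatorname{diag}(d_1,\dots,d_s)$, where $d_a,p_a,q_a$ for $a\le s$ are independent variables (with $p=q$ in the symmetric case). Put $z=w-\sum_{a\le s}p_aq_a/d_a$. The standard monomials in the following minors are linearly independent on the family.*

- *(A) The minors of size at most $s$, if $z=0$.*
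- *(B) These minors and $\Theta_{s+1}$, if $z$ is a further independent variable.*
- *(C) These minors and $\Theta_{s+1},\Gamma_{s+1},\Gamma'_{s+1},\Theta_{s+2}$, if $z,p_{s+1},q_{s+1}$ are further independent variables and $A_{a,s+1}=A_{s+1,a}=0$ for all $a\le s+1$.*

*Proof.* For the minors in question, Schur complements give
$$\Delta_i=d_1\cdots d_i,\qquad \Gamma_i=\Delta_{i-1}p_i,\qquad \Gamma'_i=\Delta_{i-1}q_i,\qquad \Theta_i=\Delta_{i-1}\Big(z+\sum_{a=i}^s\frac{p_aq_a}{d_a}\Big)\quad(i\le s+1).$$
In case (C) we also have $\Theta_{s+2}=-\Delta_sp_{s+1}q_{s+1}$.

Order Laurent monomials lexicographically with $p_1>q_1>\dots>p_s>q_s>z$, followed by the other variables. The leading monomial of $\Theta_i$ is $\Delta_{i-1}p_iq_i/d_i$ for $i\le s$, and that of $\Theta_{s+1}$ is $\Delta_sz$.

Consider the leading monomial of a standard monomial. For $i\le s$, the exponents of $p_i$ and $q_i$ are $\beta_i+\gamma_i$ and $\beta_i+\gamma_i'$. In the symmetric case there is the single exponent $2\beta_i+\gamma_i$. Either way they determine $\beta_i,\gamma_i,\gamma_i'$. Likewise, $z$ determines $\beta_{s+1}$, and $p_{s+1},q_{s+1}$ determine $\beta_{s+2},\gamma_{s+1},\gamma'_{s+1}$. The exponents of the $d_i$ then determine the $\alpha_i$. So the leading monomials are distinct. $\square$

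For a standard monomial, let $\nu_i$ be the number of factors of size at least $i$. Its degree is $|\nu|$.

In the general case its weight is a pair $(\lambda,\kappa)$, where $\lambda_a$ counts the uses of row $a$ and $\kappa_a$ the uses of column $a$. One reads off
$$\alpha_i=\min(\lambda_i,\kappa_i)-\nu_{i+1},\qquad \beta_i=\nu_i-\max(\lambda_i,\kappa_i),\qquad \gamma_i-\gamma_i'=\lambda_i-\kappa_i. \tag{1}$$
So standard monomials correspond bijectively to triples of partitions with $\lambda,\kappa\prec\nu$, where $\lambda,\kappa$ have at most $n$ parts.

In the symmetric case the weight $\lambda$ counts rows and columns together, and
$$\alpha_i=\lfloor\lambda_i/2\rfloor-\nu_{i+1},\qquad \beta_i=\nu_i-\lceil\lambda_i/2\rce,\qquad \gamma_i\equiv\lambda_i \pmod 2. \tag{2}$$
So standard monomials correspond bijectively to pairs with $\lambda\prec2\nu$, where $\lambda$ has at most $n$ parts.

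**Proposition 2.3.** *The standard monomials of a given degree and weight form a basis of the highest weight vectors in $\mathcal P$ of that degree and weight.*

*Proof.* They are independent by Lemma 2.2(B) with $s=n$. We recall three classical decompositions into Schur modules [8, Chapters 5 and 8]. The degree $N$ part of $\mathcal P$ is
$$\bigoplus_{|\nu|=N}S_\nu(E\oplus\mathbb C)\otimes S_\nu(E\oplus\mathbb C)\qquad\text{or}\qquad\bigoplus_{|\nu|=N}S_{2\nu}(E\oplus\mathbb C)$$
in the general and the symmetric case, respectively. Moreover, $S_\nu(E\oplus\mathbb C)=\bigoplus_{\lambda\prec\nu}S_\lambda(E)$. By (1) and (2), the dimensions agree. $\square$

Since the standard monomials have distinct leading monomials, the minors form a Khovanskii basis for the algebra spanned by the highest weight vectors.

Next we pass to the orthogonal group. A partition is *admissible* if its first two columns have total length at most $n$. A pair of partitions is admissible if both are, and a standard monomial is admissible if its weight is. A tensor in $E^{\otimes t}$ is *traceless* if all its contractions by the bilinear form vanish.

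**Theorem 2.4 (Weyl).**

1. *The space $E^{\otimes t}$ is spanned by the traceless tensors together with the tensors that have $\sum_ae_a\otimes e_{\bar a}$ in two of their slots.*
2. *If $\lambda$ is admissible, the highest weight vector of $S_\lambda(E)$ generates an irreducible $O(n)$-module $V_\lambda$. These modules are pairwise non-isomorphic.*
3. *The traceless tensors are spanned by the $O(n)$-translates of the highest weight vectors in $E^{\otimes t}$ of admissible weight.*

*Proof.* See [21, Chapter V] or [8, §10.2]. $\square$

For a pair of partitions we put $V_{(\lambda,\kappa)}=V_\lambda\otimes V_\kappa$.

**Theorem 2.5.** *Let $X$ be a $G$-stable variety of matrices. Assume that*

1. *the entries of $A^TA$, $AA^T$, $A^Tp$, $Aq$, $p^2$ and $q^2$ agree on $X$ with polynomials of degree at most one;*
2. *in the symmetric case, $\operatorname{tr}A$ is constant on $X$.*

*Let $L_{\chi,N}\subset\mathbb C[X]$ be spanned by the standard monomials of weight $\chi$ and degree at most $N$. Then*
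$$H_X(N)=\sum_{\chi\ \mathrm{admissible}}\dim V_\chi\cdot\dim L_{\chi,N}.$$

*Proof.* Fix the numbers of factors of each kind $A,p,q,w$ in a product of $N$ entries. Multiplication defines an equivariant map to $\mathcal P$ from a tensor power of $E$. In the general case the source is a product of two tensor powers, one for the row indices and one for the column indices. The images of these maps span the degree $N$ part of $\mathcal P$.

By the assumptions, a tensor with $\sum_a e_a\otimes e_{\bar a}$ in two slots of the same tensor power gives a function of degree less than $N$ on $X$. Now apply Theorem 2.4, Proposition 2.3 and induction on $N$. They show that the functions of degree at most $N$ on $X$ are spanned by the $G$-translates of the spaces $L_{\chi,N}$ with $\chi$ admissible.

A highest weight vector $f\in\mathcal P$ of admissible weight $\chi$ defines a $G$-homomorphism $V_\chi\to\mathbb C[X]$. This homomorphism depends linearly on $f$, and it vanishes exactly when $f|_X=0$. The formula follows from Schur's lemma. $\square$

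## 3. Weighted volumes of interlacing cones

For $2r\le n$, $\lambda\in\mathbb R^r$ and $a\in\mathbb N$, put
$$\delta_n(\lambda)=2^r\det\Big(\frac{\lambda_j^{\,n-2i}}{(n-2i)!}\Big)_{i,j=1}^r,\qquad f_a(x)=\frac{x^ae^{-x}}{a!}.$$
The polynomial $\delta_n$ is homogeneous of degree $r(n-r-1)$.

**Lemma 3.1.** *For partitions $\lambda$ with exactly $r\le n/2$ parts, $\dim V_\lambda$ is a polynomial in $\lambda$ with top-degree part $\delta_n(\lambda)$.*

*Proof.* Put $l_i=\lambda_i+n/2-i$. Weyl's formula for $SO(n)$ is the product of the $l_i^2-l_j^2$ over $i<j\le n/2$, times the product of the $l_i$ if $n$ is odd, divided by the value at $\lambda=0$. The factors with $i>r$ cancel. The remaining numerator has top-degree part $\det(\lambda_j^{n-2i})$.

The factors of the denominator with first index $i$ multiply to $(n-2i)!/2$. The only exception is $i=n/2$, where the product is $1$. In that case $V_\lambda$ is a sum of two $SO(n)$-modules of equal dimension, which supplies the missing factor $2$. $\square$

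Replacing a first column of length $c$ by one of length $n-c$ tensors $V_\lambda$ with the determinant [21, Chapter V]. With $h=\lfloor n/2\rfloor$, every admissible $\lambda$ therefore satisfies
$$\dim V_\lambda=O\big((1+|\lambda|)^{h(n-h-1)}\big). \tag{3}$$

**Lemma 3.2.** *Let $C\subset\mathbb R^l$ be a full-dimensional polyhedral cone and $\ell$ a linear form that is positive on $C\setminus0$. Let $\delta$ be a homogeneous polynomial, and put $D=l+\deg\delta$. Then*
$$\sum_{x\in C\cap\mathbb Z^l,\ \ell(x)\le N}\delta(x)=\frac{N^D}{D!}\int_Ce^{-\ell(x)}\delta(x)\,dx+O(N^{D-1}).$$
*The estimate persists if we change $\ell$ by a bounded function or $\delta$ by terms of lower degree. It also persists if we change the summand by $O(N^{\deg\delta})$ on the boundary of $C$.*

*Proof.* The left side is $N^D$ times a Riemann sum for the integral of $\delta$ over $C\cap\{\ell\le1\}$. By homogeneity, that integral is $\frac1{D!}\int_Ce^{-\ell}\delta$. Each of the listed changes contributes $O(N^{D-1})$. $\square$

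**Lemma 3.3.** *Let $2r\le n$, and integrate over $\lambda\in\mathbb R^r$.*

1. *For $\nu\in\mathbb R^r$ we have $\int_{\lambda\prec\nu}\delta_n(\lambda)\,d\lambda=\delta_{n+1}(\nu)$.*
2. *For $n=2r+1$ and $\nu\in\mathbb R^{r+1}$ we have $\int_{\lambda\prec\nu}\delta_n(\lambda)\,d\lambda=\frac12\delta_{n+1}(\nu)$.*
3. *For $\mu\in\mathbb R^{r-1}$ we have*
$$\int_{\mu\prec\lambda}e^{-|\lambda|}\delta_n(\lambda)\,d\lambda=2^r\det\big(f_{n-2i}(\mu_j)+f_{n-2i-1}(\mu_j)\big)_{i,j=1}^{r-1}.$$

*Proof.* Each $\lambda_j$ runs over its own interval, so we may integrate column by column.

In parts 1 and 2, entry $(i,j)$ becomes $g_i(\nu_j)-g_i(\nu_{j+1})$, where $g_i(x)=x^{n+1-2i}/(n+1-2i)!$. The resulting determinant is $\det(g_i(\nu_j))$, of size $r$ in part 1 and of size $r+1$ in part 2. To see this, subtract from each column the next one. In part 1 we use $g_i(0)=0$, and in part 2 we use $g_{r+1}=1$.

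In part 3, put $F_a(x)=\int_x^\infty f_a=f_0(x)+\dots+f_a(x)$. Integrating and adding columns gives $2^r\det(F_{n-2i}(\mu_j))_{i,j=1}^r$ with $\mu_r=0$. The last column consists of ones. Subtract from each row the next one, and expand along that column. $\square$

For integers $a>b\ge0$, put
$$\psi(a,b)=\sum_{j=b+1}^a\binom{a+b}{j}.$$
For $a_1>\dots>a_r\ge0$, let $\psi(a_1,\dots,a_r)$ be the Pfaffian of the skew-symmetric matrix with entries $\psi(a_i,a_j)$ for $i<j$. If $r$ is odd, we first append the column $(2^{a_i})_i$ and the corresponding row. These numbers appear in the work of Laksov, Lascoux and Thorup [12].

**Lemma 3.4.** *We have $\displaystyle\int_{x_1>\dots>x_r>0}\det\big(2^{a_i}f_{a_i}(x_j)\big)\,dx=\psi(a_1,\dots,a_r)$.*

*Proof.* By de Bruijn's formula [3], the ordered integral of $\det(\varphi_i(x_j))$ is the Pfaffian with entries $\iint\operatorname{sgn}(x-y)\varphi_i(x)\varphi_j(y)\,dx\,dy$. For odd $r$, the matrix is bordered by the integrals $\int\varphi_i$. We have $\int f_a=1$, so only the double integrals remain to be computed.

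The function $f_a$ is the density of the $(a+1)$st arrival time of a Poisson process. Merging two independent processes shows that $\iint_{x>y}f_a(x)f_b(y)$ is the probability of at least $b+1$ heads in $a+b+1$ fair coin tosses. For $a>b$ we obtain
$$\iint\operatorname{sgn}(x-y)f_a(x)f_b(y)\,dx\,dy=2^{-a-b-1}\sum_{j=b+1}^a\binom{a+b+1}j=2^{-a-b}\psi(a,b).$$
The last step uses Pascal's rule and $\binom{a+b}a=\binom{a+b}b$. $\square$

We will also use Andréief's identity,
$$\int_{x_1>\dots>x_r>0}\det(\varphi_i(x_j))\det(\tilde\varphi_i(x_j))\,dx=\det\Big(\int_0^\infty\varphi_i\tilde\varphi_j\Big). \tag{4}$$

## 4. Distance constraints and polynomial equations

### 4.1. Flats tangent to spheres

Let $0\le k<n$, and put $m=n-k$ and $D=(k+1)m$. Let $\Lambda\subset E$ be a $k$-flat with direction space $W$. It is *tangent* to the sphere $(x-c)^2=\rho$ if it contains a point $x$ of the sphere with $x-c\perp W$.

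Suppose that $\Lambda$ is tangent to $D$ spheres with general centers $c_i$. We claim that $W$ is nondegenerate. Let $v\in W\cap W^\perp$. The function $v\cdot x$ is constant on $\Lambda$, and tangency shows that this constant equals $v\cdot c_i$ for every $i$. So $v$ is isotropic and orthogonal to all $c_i-c_j$. Since $D\ge n$ and the centers are general, $v=0$.

Let $A$ be the orthogonal projection onto $W^\perp$, so that $\Lambda=\{x: Ax=p\}$ for a unique $p$. Flats with nondegenerate direction space thus form the variety
$$X_{n,k}=\{M=M^T:\ A^2=A,\ \operatorname{tr}A=m,\ Ap=p,\ w=p^2\}.$$
This is a vector bundle of rank $m$ over the variety of such projections, so its dimension is $D$. Tangency is the equation
$$(Ac-p)^2=(c,-1)^TM(c,-1)=\rho .$$
These linear forms in $M$ span all linear forms on symmetric matrices. By Lemma 2.1,
$$T(n,k)=\deg X_{n,k}.$$

### 4.2. Stewart–Gough platforms

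A *pose* is a map $x\mapsto Ax+p$ with $A\in SO(n)$. A leg joins a point $a$ of the moving body to a fixed point $b$ and imposes $(Aa+p-b)^2=\rho$. We take $D=\binom{n+1}2$ legs and put
$$Y_n=\{M:\ A\in O(n),\ q=A^Tp,\ w=p^2/2\}.$$
For $n=3$ this is a standard model; see [18, §5]. The leg equation becomes
$$a^2+b^2-2\,(b,-1)^TM(a,1)=\rho,$$
and the linear parts again span the dual space. The two components of $Y_n$ have dimension $D$, and a linear map exchanges them. By Lemma 2.1,
$$2P(n)=\deg Y_n .$$

Both $X_{n,k}$ and $Y_n$ satisfy the assumptions of Theorem 2.5.

## 5. Algebraic degree of tangent flats

**Theorem 5.1.** *Let $0\le k<n$. The number of complex $k$-flats tangent to $(k+1)(n-k)$ general spheres in $\mathbb R^n$ is*
$$T(n,k)=\begin{cases}2^{n-k}\,\psi(n-1,\ n-3,\ \dots,\ 2k+1-n),& n\le2k+1,\\[2mm] \displaystyle2^{k+1}\sum_{\varepsilon\in\{0,1\}^k}\psi(n-2-\varepsilon_1,\ n-4-\varepsilon_2,\ \dots,\ n-2k-\varepsilon_k),& n\ge2k+2.\end{cases}$$
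*All solutions are simple.*

We prove the theorem in the next three subsections. First we record some values.

| $T(n,k)$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|---|
| $n=3$ | 12 | 8 | | | |
| $n=4$ | 24 | 40 | 16 | | |
| $n=5$ | 48 | 184 | 140 | 32 | |
| $n=6$ | 96 | 640 | 992 | 504 | 64 |
| $n=7$ | 192 | 2296 | 7056 | 5824 | 1848 |
| $n=8$ | 384 | 8400 | 40896 | 60864 | 36096 |

**Example 5.2.** For $k=1$ and $n\ge4$ we get $4(2^{n-2}+2^{n-3})=3\cdot2^{n-1}$, as in [19]. For $k=n-2\ge1$ we get $4\psi(n-1,n-3)=2\binom{2n-2}{n-1}$.

For $k=2$ and $n\ge6$, put $a=n-2$ and $c=\binom{2a-3}{a-1}$. The four summands are $\frac{4a-2}{a}c$, $\frac{3a-2}{a}c$, $c$ and $c$. This gives the formula in the introduction. That formula also holds for $n=5$, where $8\psi(4,2,0)=184$. $\diamond$

### 5.1. A family of flats

Put $s=\min(k,m)$. Let $E_0$ be the orthogonal complement of the vectors $e_a,e_{\bar a}$ with $a\le s$, so that $\dim E_0=|m-k|$. For $d_a\ne0$, put $v_a=d_ae_{\bar a}+e_a/2$. Then $v_a^2=e_a\cdot v_a=d_a$.

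If $m\le k$, let $A$ be the projection onto the span of $v_1,\dots,v_s$, and put $y=0$. If $m>k$, let $A$ be the projection onto the sum of this span and $E_0$, and let $y\in E_0$ be arbitrary. In both cases set
$$p=\sum_{a\le s}\frac{p_a}{d_a}v_a+y .$$
This defines a family in $X_{n,k}$ as in Lemma 2.2, with $z=y^2$. There are three possibilities.

- If $m\le k$, then $z=0$, and (A) applies.
- If $m=k+1$, then $E_0=\mathbb Ce_{k+1}$ and $z=p_{k+1}^2$, so (B) applies. Moreover, $\Gamma_{k+1}=\Delta_kp_{k+1}\neq0$.
- If $m\ge k+2$, then $e_{k+1}\in E_0$ is isotropic, and $z$ and $p_{k+1}$ are independent. So (C) applies.

### 5.2. The case $n\le2k+1$

On $X_{n,k}$ we have $M=(I\,|\,p)^TA\,(I\,|\,p)$. So all minors of size greater than $m$ vanish.

Suppose first that $m\le k$. The standard monomials in the minors of size at most $m$ are admissible, because $2m\le n$. They are independent by Section 5.1. By (2), they correspond to pairs $\lambda\prec2\nu$ with $\lambda,\nu\in\mathbb Z^m$. We have $2m+\deg\delta_n=D$. Theorem 2.5 and Lemmas 3.1, 3.2 and 3.3(1) now give
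$$T(n,k)=\int e^{-|\nu|}\,\delta_{n+1}(2\nu)\,d\nu,\qquad \nu\in\mathbb R^m. \tag{5}$$

Now let $m=k+1$. Let $f$ run over the standard monomials in $\Theta_{k+1}$ and the minors of size at most $k$. They correspond to pairs $\lambda\prec2\nu$ with $\lambda\in\mathbb Z^k$ and $\nu\in\mathbb Z^{k+1}$. Admissibility forces $\lambda_{k+1}\le1$. So the admissible standard monomials in minors of size at most $m$ are exactly the $f$ and the $f\Gamma_{k+1}$.

Each of these two families is independent by Section 5.1, and they share no weight. The module attached to $f\Gamma_{k+1}$ is $V_{\lambda+(2,\dots,2)}\otimes\det$, where $\lambda\in\mathbb Z^k$ is the weight of $f$. Hence the two families contribute equally to the leading term of the Hilbert function. By Lemma 3.3(2), each contributes half of the integral in (5). So (5) holds here too.

With $a_i=n+1-2i$, the integrand of (5) is $2^m\det(2^{a_i}f_{a_i}(\nu_j))$. Lemma 3.4 gives the first formula of Theorem 5.1.

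### 5.3. The case $n\ge2k+2$

If $a+b\le n$, then $e_a\cdot e_b=0$, so $A_{ab}=-e_a\cdot(I-A)e_b$. The matrix $I-A$ has rank $k$. Therefore every block of $A$ whose indices satisfy $a+b\le n$ has rank at most $k$.

An admissible monomial can contain $\Delta_i$ only if $2i\le n$. It can contain $\Gamma_i$ only if $2i-1\le n$, and $\Theta_i$ only if $2i-2\le n$. In these ranges, the rank bound applies to the block of $A$ inside the minor. Hence $\Delta_i=0$ for $i>k$, $\Gamma_i=0$ for $i>k+1$, and $\Theta_i=0$ for $i>k+2$.

The standard monomials in the remaining minors are admissible, since $2(k+1)\le n$. They are independent by Lemma 2.2(C) and Section 5.1. In (2), the condition $\alpha_{k+1}=0$ says that $\nu_{k+2}=\lfloor\lambda_{k+1}/2\rfloor$.

Dropping this last coordinate, we index the monomials by pairs $\lambda\prec2\nu$ with $\lambda,\nu\in\mathbb Z^{k+1}$. Their degree is $|\nu|+\lfloor\lambda_{k+1}/2\rfloor$. We have $2(k+1)+\deg\delta_n=D$, so
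$$T(n,k)=\iint_{\lambda\prec2\nu}e^{-|\nu|-\lambda_{k+1}/2}\,\delta_n(\lambda)\,d\lambda\,d\nu. \tag{6}$$

Substitute $\nu_1=\lambda_1/2+u$ and $\nu_{i+1}=(\lambda_i+\lambda_{i+1})/2-\mu_i$ for $1\le i\le k$. This preserves the measure. The domain becomes $u\ge0$ and $2\mu\prec\lambda$, and the exponent becomes $|\mu|-|\lambda|-u$.

Integrate over $u$, apply Lemma 3.3(3), and use $e^xf_a(2x)=2^af_a(x)$. With $a_i=n-2i$ we obtain
$$T(n,k)=2^{k+1}\int\det\big(2^{a_i}f_{a_i}(\mu_j)+2^{a_i-1}f_{a_i-1}(\mu_j)\big)_{i,j=1}^k\,d\mu .$$
Expanding each row and applying Lemma 3.4 gives the second formula. $\square$

**Remark 5.3.** Lim and Ye [13] showed that an integral equivalent to (5) gives the degree of the variety of orthogonal projections of rank $m$ in $\mathbb C^{n+1}$. Their values for $m=2$ had been conjectured in [5]. So for $n\le2k+1$, this degree equals $T(n,k)$. For $n\ge2k+2$, deleting the factor $e^{-\lambda_{k+1}/2}$ from (6) gives their integral for the complementary rank $k+1$. In that range $T(n,k)$ is strictly smaller than the degree.

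## 6. Algebraic degree of platforms

Define
$$B_n=\det\Big(\binom{a+b}{a}\Big)_{a,b},\qquad C_n=\det\Big(2\binom{a+b}{a}+\binom{a+b-2}{a-1}\Big)_{a,b}.$$
In $B_n$, the indices run over the nonnegative integers $n-1,n-3,\dots$. In $C_n$, which we define for even $n$, they run over $n-2,n-4,\dots,2$.

**Theorem 6.1.** *The number of complex poses of a general Stewart–Gough platform in $\mathbb R^n$ is*
$$P(n)=\begin{cases}2^nB_n,& n\text{ odd},\\ 2^{n-1}(B_n+C_n),& n\text{ even}.\end{cases}$$
*All solutions are simple.*

**Example 6.2.** We have $B_2=2$ and $C_2=1$, so $P(2)=6$. Next, $B_3=5$ gives $P(3)=40$. The values $B_4=24$ and $C_4=14$ give $P(4)=304$. Further, $P(5)=4768$ and $P(6)=90496$. $\diamond$

### 6.1. Two families of poses

Put $h=\lfloor n/2\rfloor$. For scalars with $d_ad_{\bar a}=1$, define $R_d\in O(n)$ by $R_de_a=d_ae_{\bar a}$.

The *first family* has $A=R_d$ and arbitrary $p$. There $(A_{ab})$ is diagonal with entries $d_a$, and $q_a=d_ap_{\bar a}$. Hence
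$$w=\sum_{a\le h}\frac{p_aq_a}{d_a}+z,\qquad z=\begin{cases}0,& n\text{ even},\\ p_{h+1}^2/2,& n\text{ odd}.\end{cases}$$
So Lemma 2.2 applies with $s=h$, in case (A) for even $n$ and in case (B) for odd $n$. For odd $n$ we fix either sign $d_{h+1}=\pm1$.

For even $n$, let $\sigma$ be the reflection that exchanges $e_h$ and $e_{h+1}$. The *second family* has $A=R_d\sigma$ and arbitrary $p$. There $A_{hh}=0$ and $q_h=d_{h+1}p_h$. Lemma 2.2(C) applies with $s=h-1$ and $z=p_hp_{h+1}$.

Let $U\subset SO(n)$ be the maximal unipotent subgroup that preserves our flag. By the Bruhat decomposition, the $U\times U$-translates of these families are dense in $Y_n$. The minors are $U\times U$-invariant. So an identity between minors holds on $Y_n$ if it holds on the families.

We next discard some weights. By (3), a set of monomials indexed by $l$ unbounded integer parameters contributes $O(N^{l+2h(n-h-1)})$ to the Hilbert function. The difference $D-2h(n-h-1)$ equals $3h$ for even $n$ and $3h+1$ for odd $n$. A set with fewer parameters is *negligible*, meaning that it does not affect the leading term.

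In particular, the admissible monomials with $\min(\lambda_h,\kappa_h)\le1$ are negligible. Indeed, all parts of $\nu,\lambda,\kappa$ with index greater than $h$ are then at most $1$. This leaves at most $3h-1$ unbounded parameters.

Let $\mathcal B$ be the set of standard monomials in $\Theta_{h+1}$ and the minors of size at most $h$. By (1), it is indexed by triples $\lambda,\kappa\prec\nu$ with $\lambda,\kappa\in\mathbb Z^h$ and $\nu\in\mathbb Z^{h+1}$.

### 6.2. Odd dimension

Let $n=2h+1$. An admissible partition with $\lambda_h\ge2$ has $\lambda_{h+1}\le1$ and $\lambda_{h+2}=0$. Up to a negligible set, the admissible standard monomials are therefore the products $fg$ with
$$f\in\mathcal B,\qquad g\in\{1,\ \Gamma_{h+1},\ \Gamma'_{h+1},\ \Delta_{h+1},\ \Theta_{h+2}\}.$$

On the first family, $\Theta_{h+1}=\Delta_hz$ and $\Theta_{h+2}=-\Delta_{h+1}z$. Hence
$$\Delta_h\Theta_{h+2}=-\Delta_{h+1}\Theta_{h+1}\quad\text{on }Y_n,$$
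and both sides have the same degree and weight. So $f\Theta_{h+2}$ is redundant when $f$ contains $\Delta_h$. The other products $f\Theta_{h+2}$ have $3h$ parameters and are negligible.

Each of the other four factors $g$ is nonzero on the first family. For fixed $g$, the products $fg$ are thus independent by Lemma 2.2(B). The four factors give four different values of $(\lambda_{h+1},\kappa_{h+1})$. Up to bounded shifts and twists by the determinant, they give the same modules. Theorem 2.5 and Lemmas 3.1, 3.2 and 3.3(2), followed by (4), yield
$$2P(n)=4\int e^{-|\nu|}\Big(\tfrac12\delta_{n+1}(\nu)\Big)^2d\nu=4^{h+1}B_n .$$
Here we used $\int_0^\infty e^{-x}\frac{x^{a+b}}{a!\,b!}\,dx=\binom{a+b}a$. This proves Theorem 6.1 for odd $n$.

### 6.3. Even dimension

Let $n=2h$. An admissible partition with $\lambda_h\ge2$ has $\lambda_{h+1}=0$. Up to a negligible set, the admissible standard monomials are those in $\mathcal B$.

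We have $\Theta_{h+1}=0$ on the first family and $\Delta_h=0$ on the second. So $\Delta_h\Theta_{h+1}=0$ on $Y_n$. Let $\mathcal B_1\subset\mathcal B$ consist of the monomials without $\Theta_{h+1}$, and let $\mathcal B_2\subset\mathcal B$ consist of those without $\Delta_h$.

The set $\mathcal B_1\cup\mathcal B_2$ is independent on $Y_n$. To see this, restrict a linear relation to the second family. By Lemma 2.2(C), the coefficients of $\mathcal B_2$ vanish. The other coefficients then vanish by Lemma 2.2(A), applied to the first family.

The intersection $\mathcal B_1\cap\mathcal B_2$ has $3h-1$ parameters and is negligible. Hence $2P(n)=I_1+I_2$, where $I_j$ is the contribution of $\mathcal B_j$.

In $\mathcal B_1$ we have $\nu_{h+1}=0$. By Lemma 3.3(1) and (4),
$$I_1=\int e^{-|\nu|}\delta_{n+1}(\nu)^2\,d\nu=2^nB_n .$$

In $\mathcal B_2$ we have $\nu_{h+1}=\min(\lambda_h,\kappa_h)$, by (1). We use the local move of the Robinson–Schensted–Knuth correspondence:
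$$\nu_1=\max(\lambda_1,\kappa_1)+u,\qquad \nu_{i+1}=\max(\lambda_{i+1},\kappa_{i+1})+\min(\lambda_i,\kappa_i)-\mu_i\quad(1\le i<h).$$
It identifies $\mathcal B_2$ with the integer points $(u,\mu,\lambda,\kappa)$ that satisfy $u\ge0$ and $\mu\prec\lambda,\kappa$, where $\mu\in\mathbb Z^{h-1}$. The degree becomes $u+|\lambda|+|\kappa|-|\mu|$. By Lemma 3.3(3),
$$I_2=4^h\int e^{|\mu|}\Big(\det\big(f_{n-2i}(\mu_j)+f_{n-2i-1}(\mu_j)\big)_{i,j=1}^{h-1}\Big)^2d\mu .$$
Since $\int_0^\infty e^xf_af_b\,dx=\binom{a+b}a$, Pascal's rule gives
$$\int_0^\infty e^x(f_a+f_{a-1})(f_b+f_{b-1})\,dx=2\binom{a+b}a+\binom{a+b-2}{a-1}.$$
By (4), $I_2=2^nC_n$. This completes the proof of Theorem 6.1. $\square$

**Remark 6.3.** By [1], $2^nB_n$ is the degree of $SO(n+1)$ as a variety of matrices. In the coordinates $\nu_1,\dots,\nu_h,\lambda,\kappa$, the integrand of $I_2$ is that of $I_1$ times $e^{-\min(\lambda_h,\kappa_h)}$. So $I_2<I_1$, and $P(n)=\deg SO(n+1)$ holds exactly for odd $n$.

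## 7. Summary and outlook

We have counted the flats tangent to general spheres and the poses of a general Stewart–Gough platform in all dimensions. In both cases, a Khovanskii basis of minors reduces the count to a weighted volume of interlacing sequences. For general real data, these counts bound the number of real solutions. The bound is attained for tangent lines [19] and for platforms in three-space [6]. We leave open whether it is always attained. The first undecided cases are the $40$ planes tangent to six spheres in $\mathbb R^4$ and the $304$ poses of a platform with ten legs in $\mathbb R^4$.

## References

1. M. Brandt, J. Bruce, T. Brysiewicz, R. Krone, E. Robeva. The degree of $SO(n,\mathbb C)$. In *Combinatorial Algebraic Geometry*, Fields Inst. Commun. 80, 2017.
2. M. Brion. Groupe de Picard et nombres caractéristiques des variétés sphériques. *Duke Math. J.* 58, 1989.
3. N. G. de Bruijn. On some multiple integrals involving determinants. *J. Indian Math. Soc.* 19, 1955.
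4. T. Brysiewicz, F. Gesmundo. The degree of Stiefel manifolds. *Enumer. Comb. Appl.* 1, 2021.
5. K. Devriendt, H. Friedman, B. Reinke, B. Sturmfels. The two lives of the Grassmannian. arXiv:2401.03684.
6. P. Dietmaier. The Stewart–Gough platform of general geometry can have 40 real postures. In *Advances in Robot Kinematics: Analysis and Control*, Kluwer, 1998.
7. W. Fulton. *Intersection Theory*. Springer, 2nd edition, 1998.
8. R. Goodman, N. Wallach. *Symmetry, Representations, and Invariants*. Springer, 2009.
9. K. Kaveh, A. G. Khovanskii. Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. *Ann. of Math.* 176, 2012.
10. K. Kaveh, C. Manon. Khovanskii bases, higher rank valuations, and tropical geometry. *SIAM J. Appl. Algebra Geom.* 3, 2019.
11. B. Ya. Kazarnovskii. Newton polyhedra and the Bézout formula for matrix-valued functions of finite-dimensional representations. *Funct. Anal. Appl.* 21, 1987.
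12. D. Laksov, A. Lascoux, A. Thorup. On Giambelli's theorem on complete correlations. *Acta Math.* 162, 1989.
13. L.-H. Lim, K. Ye. Degree of the Grassmannian as an affine variety. arXiv:2405.05128.
14. I. G. Macdonald, J. Pach, T. Theobald. Common tangents to four unit balls in $\mathbb R^3$. *Discrete Comput. Geom.* 26, 2001.
15. B. Mourrain. The 40 "generic" positions of a parallel robot. In *Proc. ISSAC*, 1993.
16. A. Okounkov. Note on the Hilbert polynomial of a spherical variety. *Funct. Anal. Appl.* 31, 1997.
17. F. Ronga, T. Vust. Stewart platforms without computer? In *Real Analytic and Algebraic Geometry (Trento, 1992)*, de Gruyter, 1995.
18. J. Schicho. And yet it moves: paradoxically moving linkages in kinematics. arXiv:2004.12635.
19. F. Sottile, T. Theobald. Lines tangent to $2n-2$ spheres in $\mathbb R^n$. *Trans. Amer. Math. Soc.* 354, 2002.
20. F. Sottile, T. Theobald. Real $k$-flats tangent to quadrics in $\mathbb R^n$. *Proc. Amer. Math. Soc.* 133, 2005.
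21. H. Weyl. *The Classical Groups*. Princeton University Press, 2nd edition, 1946.
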